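\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newtheorem{thm}{Theorem}
\newtheorem{propos}[thm]{Proposition}

\title{A maximum principle on critical sets of holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pinchuk and Shafikov proved that a codimension one component of the critical set of a proper
holomorphic map between pseudoconvex real analytic hypersurfaces of finite type crosses the
source hypersurface. We derive this from the maximum principle on a single holomorphic disc.
The argument needs no analysis of the singularities of the component, and it works for
boundaries of class $C^2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note gives a short proof of the following result on the position of the critical set of a
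proper holomorphic map relative to the boundary. The critical set of a map $f$ consists of the
points $z$ at which $df_z$ is not injective.

\begin{thm}[Pinchuk and Shafikov, \cite{PS}]\label{t.1}
Consider a proper holomorphic map $f:D\to D'$ between domains $D\subset\cx^n$ and
$D'\subset\cx^N$, $2\le n\le N$, with a holomorphic extension to a neighbourhood $U$ of a point
$a\in\del D$. Assume that the boundaries of $D$ near $a$ and of $D'$ near $f(a)$ are smooth real
analytic, pseudoconvex and of finite type. Then every irreducible component $E\ni a$ of
dimension $n-1$ of the critical set of $f$ in $U$ meets $D$ in every neighbourhood of $a$.
\end{thm}

The theorem comes from the study of boundary regularity. In~\cite{PS} it is used to show,
without estimates for the $\overline\del$-Neumann problem, that a proper holomorphic map between
bounded real analytic domains in $\cx^n$ extends across the boundary as a map once it extends as
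a correspondence. We refer to~\cite{PS} for this application and its history.

The proof in~\cite{PS}, the only earlier one that we know, has two steps. Step~1 shows that $f$
is transversal to $\del D'$, by means of the bounded plurisubharmonic exhaustion functions of
Diederich and Fornaess~\cite{DF}. Step~2 contradicts transversality when $E$ misses $D$. Here
Remmert's theorem makes $f(E)$ an analytic set, and one constructs regular points of $f(E)$ whose
tangent planes are almost tangent to $\del D'$. This construction is the main difficulty. It
involves the tangent cone of $f(E)$, a branched covering, the tangent cone of its discriminant,
and derivative estimates for its sheets.

We keep the division into two steps. In Step~1 we apply the classical Hopf lemma directly to the
pullback $\varphi$ of a defining function of $D'$. Step~2 is replaced by one observation.
Suppose that $f(a)=0$ and $|t|$ is large. The Levi form of
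$$
v=e^{t\varphi}-|f|^2
$$
is positive in a direction transversal to $\del D$. At a critical point it also has a null
direction, coming from the kernel of $df$. These two directions span a plane, and a plane
through a point of $E$ meets $E$ at least in a curve, whether or not the point is singular. Hence
$v$ obeys the maximum principle on $E$, and the theorem follows at once. The two signs of $t$
give the two sides of $\del D$. Most of the hypotheses of Theorem~\ref{t.1} are not used, and we
obtain the following statement.

\begin{thm}\label{t.2}
Consider a proper holomorphic map $f:D\to D'$ between domains $D\subset\cx^n$ and
$D'\subset\cx^N$, $2\le n\le N$, with a holomorphic extension to a neighbourhood $U$ of a point
$a\in\del D$. Assume that
\begin{enumerate}
\item[(i)] near $f(a)$, the boundary of $D'$ is $C^2$-smooth and pseudoconvex;
\item[(ii)] near $a$, the boundary of $D$ is a $C^2$-smooth hypersurface, and it contains no germ
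at $a$ of a complex analytic set of positive dimension.
\end{enumerate}
Let $E\ni a$ be an analytic subset of $U$ of pure dimension $n-1$ contained in the critical set
of $f$. Then every neighbourhood of $a$ contains points of $E\cap D$ and points of
$E\setminus\overline D$.
\end{thm}

Theorem~\ref{t.2} contains Theorem~\ref{t.1}, because a hypersurface of finite type contains no
complex curve. The condition on analytic germs in (ii) cannot be omitted. Indeed,
$(z_1,z_2)\mapsto(z_1z_2,z_2)$ maps $D=\{{\rm Re\,}z_2+|z_1z_2|^2<0\}$ biholomorphically onto
$D'=\{{\rm Re\,}w_2+|w_1|^2<0\}$, and its critical set $\{z_2=0\}$ lies in $\del D$.

The tools are classical. Transversality of maps between pseudoconvex boundaries goes back to
Fornaess~\cite{F}, and its use to isolate $a$ in the fibre of $f$ is taken from~\cite{PS}. The Levi
form estimate~\eqref{e.levi} below and the exponentiation of a defining function are standard
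devices. The mechanism behind Proposition~\ref{p.max} is the local maximum principle for
$q$-plurisubharmonic functions, due to Hunt and Murray~\cite{HM} and, on analytic sets, to
S{\l}odkowski~\cite{S}; see also~\cite[Section~2]{PaS}. We prove the case that we need. Our
contribution is the choice of $v$, together with the remark that the kernel of $df$ supplies the
second direction which this principle requires.

\section{Background: the Levi form, the Hopf lemma and holomorphic discs}

For a real function $u$ of class $C^2$ and a complex vector $X$ we write
$$
\del u_z(X)=\sum_j \frac{\del u}{\del z_j}(z)X_j,\qquad
L_u(z;X)=\sum_{j,k}\frac{\del^2u}{\del z_j\del\overline z_k}(z)X_j\overline X_k .
$$
If $f$ is holomorphic, the chain rule gives
\begin{equation}\label{e.chain}
\del(u\circ f)_z(X)=\del u_{f(z)}(df_zX),\qquad L_{u\circ f}(z;X)=L_u(f(z);df_zX).
\end{equation}
As usual, a domain has $C^2$-smooth pseudoconvex boundary near a point if it is given there by
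$r<0$, where $r\in C^2$, $dr\ne0$, and $L_r(w;Y)\ge0$ whenever $r(w)=0$ and $\del r_w(Y)=0$. This
condition does not depend on the choice of $r$.

Apart from the maximum principle for subharmonic functions of one variable, we quote two textbook
facts.

\begin{enumerate}
\item[(A)] {\it The Hopf lemma.} Let $\varphi$ be of class $C^2$ near the closure of a ball
$G\subset\rl^m$. Suppose that $\varphi<0$ and $\Delta\varphi\ge-C|\nabla\varphi|$ in $G$, and that
$\varphi(a)=0$ at a point $a\in\del G$. Then $\nabla\varphi(a)\ne0$.

This is \cite[Lemma~3.4]{GT} for the operator $\Delta+b\cdot\nabla$, where the bounded coefficient
$b$ equals $C\nabla\varphi/|\nabla\varphi|$ if $\nabla\varphi\ne0$, and $0$ otherwise.

\item[(B)] {\it Discs in plane sections.} Let $E$ be an analytic set of pure dimension $n-1$ in an
open subset of $\cx^n$, and let $\Pi$ be a complex affine $2$-plane through $p\in E$. Then there is
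a nonconstant holomorphic map $\gamma$ from a disc about $0\in\cx$ into $E\cap\Pi$ with
$\gamma(0)=p$.

Indeed, near $p$ the set $E$ is the zero set of one holomorphic function. So $E\cap\Pi$ is either a
neighbourhood of $p$ in $\Pi$ or a plane curve, and each branch of a curve has a Puiseux
parametrization; see~\cite[Chapter~1]{Ch}.
\end{enumerate}

\section{Proof of Theorems~\ref{t.1} and~\ref{t.2}}

\begin{proof}[Proof of Theorem~\ref{t.2}]
{\it Step 1.} We take $a=0$ and $f(0)=0$, and denote by $C$ various positive constants. After a
unitary change of coordinates, $D'$ is given near $0$ by $r<0$, where
$$
r(w)={\rm Re\,}w_N-\psi(w_1,\dots,w_{N-1},{\rm Im\,}w_N),\qquad \psi\in C^2 .
$$
The derivatives of $r$ do not depend on ${\rm Re\,}w_N$. Therefore, by (i), $\del r_w(Y)=0$ implies
$L_r(w;Y)\ge0$ for all $w$ near $0$, and not only for $w\in\del D'$. Write an arbitrary
$Y\in\cx^N$ as $Y=Y'+(0,\dots,0,c)$ with $\del r_w(Y')=0$. Since $|\del r/\del w_N|\ge1/2$, we have
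$|c|\le2|\del r_w(Y)|\le C|Y|$, and so
\begin{equation}\label{e.levi}
L_r(w;Y)\ \ge\ L_r(w;Y')-C|c|\,(|Y'|+|c|)\ \ge\ -C|Y|\,|\del r_w(Y)| .
\end{equation}
Put $\varphi=r\circ f$. By \eqref{e.chain} and \eqref{e.levi}, near the origin
$$
\Delta\varphi=4\sum_{j=1}^n L_r\Big(f;\frac{\del f}{\del z_j}\Big)\ \ge\ -C|\nabla\varphi| .
$$
Near the origin $\varphi<0$ on $D$, and $\varphi=0$ on $\del D$ because $f$ is proper. Applying (A)
to a small ball in $D$ tangent to $\del D$ at $0$, we obtain $d\varphi_0\ne0$. Consequently, in a
neighbourhood $V\subset U$ of the origin,
\begin{equation}\label{e.def}
\del D\cap V=\{\varphi=0\},\qquad D\cap V=\{\varphi<0\}.
\end{equation}
In particular, the analytic set $f^{-1}(0)\cap V$ lies in $\del D$. By (ii) the origin is an
isolated point of this set. Shrinking $V$, we may assume that $f\ne0$ on $V\setminus\{0\}$.

\smallskip
{\it Step 2.} We use the following maximum principle, which is proved below.

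\begin{propos}\label{p.max}
Let $f$ be a holomorphic map from a neighbourhood of a closed ball $\overline B\subset\cx^n$,
$n\ge2$, to $\cx^N$. Let $E$ be an analytic subset of this neighbourhood, of pure dimension $n-1$,
contained in the critical set of $f$. Let $v=u\circ f$, where $u$ is a real $C^2$ function near
$f(\overline B)$, and suppose that some vector $X$ satisfies $L_v(z;X)>0$ for all $z\in B$. Then for
each $q\in E\cap B$ there is a point $z\in E\cap\del B$ with $v(z)\ge v(q)$.
\end{propos}

For $t\in\rl$ take $u(w)=e^{tr(w)}-|w|^2$, so that $v=e^{t\varphi}-|f|^2$ and $v(0)=1$. Choose $X$
with $\del\varphi_0(X)\ne0$. Then
$$
L_v(0;X)=t^2|\del\varphi_0(X)|^2+tL_\varphi(0;X)-|df_0X|^2>0
$$
if $|t|$ is large. Fix such a $t$, of either sign. By continuity, Proposition~\ref{p.max} applies
to every sufficiently small ball $B\Subset V$ centred at $q=0$. It gives a point
$z\in E\cap\del B$ with $v(z)\ge1$, that is,
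$$
e^{t\varphi(z)}\ \ge\ 1+|f(z)|^2\ >\ 1 .
$$
Thus $\varphi(z)$ has the sign of $t$. By~\eqref{e.def}, $z\in E\cap D$ if $t<0$, and
$z\in E\setminus\overline D$ if $t>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.max}]
Suppose that $v<v(q)$ on the compact set $E\cap\del B$. For small $\e>0$ the function
$v_\e=v+\e|z|^2$ then satisfies $v_\e<v_\e(q)$ on $E\cap\del B$. Hence its maximum over
$E\cap\overline B$ is attained at a point $p\in E\cap B$.

Since $p$ is critical, $df_pY=0$ for some $Y\ne0$. By~\eqref{e.chain},
$$
L_v(p;\alpha X+\beta Y)=L_u(f(p);\alpha\, df_pX)=|\alpha|^2L_v(p;X),\qquad \alpha,\beta\in\cx .
$$
As $L_v(p;X)>0$, the vectors $X$ and $Y$ are linearly independent, and $L_{v_\e}(p;\cdot)$ is
positive definite on their span. So the restriction of $v_\e$ to the plane $\Pi=p+\cx X+\cx Y$ is
strictly plurisubharmonic near $p$.

Let $\gamma$ be a disc in $E\cap\Pi$ given by (B). Near $0\in\cx$ the function $v_\e\circ\gamma$ has
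Laplacian $4L_{v_\e}(\gamma;\gamma')$, which is nonnegative and vanishes only at the isolated zeros
of $\gamma'$. Thus $v_\e\circ\gamma$ is subharmonic and nonconstant on a small disc about $0$. But
it attains its maximum at $0$, which is impossible. This proves the proposition, and with it
Theorems~\ref{t.2} and~\ref{t.1}.
\end{proof}

\end{document}
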